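# Locally solvable groups are locally monotileable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A countable group is locally monotileable (equivalently, congruent monotileable) if it has a right Følner sequence in which every set is partitioned by left translates of the previous one. We prove that all countable locally solvable groups have this property, which settles a question of Dikranjan, Fornasiero, Giordano Bruno and Salizzoni on solvable groups. More generally, we treat every countable elementary amenable group that has a normal series, of arbitrary order type, whose factors are residually finite or locally polycyclic-by-finite. We also show that local monotileability is preserved by extensions with solvable, radical or amenable residually finite kernel, with no condition on the action. Without assuming amenability, a countable group with such a series is ccc in the sense of Gao, Jackson and Seward.

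2020 Mathematics Subject Classification: *Primary 20F19, 43A07; Secondary 20F65, 37B52.*

Keywords: *amenable group, Følner sequence, monotile, locally monotileable, congruent monotileable, solvable group, normal series.*

## 1. Introduction

A finite subset $T$ of a group $G$ is a *monotile* of $V\subseteq G$ if $V$ is a disjoint union of left translates of $T$. Monotiles of $G$ were studied by Chou [3]. Ornstein and Weiss [14] showed that, in an amenable group, they are exactly the sets for which the Rokhlin Lemma holds. Weiss [17] constructed Følner sequences of monotiles in solvable groups and in residually finite amenable groups, and asked whether they exist in every countable amenable group.

Many applications need the monotiles to be nested.

**Definition 1.1** (See [7]). A countable group $G$ is *locally monotileable* if it has a right Følner sequence $(F_n)_{n\in\mathbb N}$ such that $F_0=\{1\}$ and each $F_n$ is a monotile of $F_{n+1}$.

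By [7, Proposition 3.14], these are the *congruent monotileable* groups, which Cecchi and Cortez [1] introduced in order to realize Choquet simplices by minimal subshifts. The same sequences are used in [5] to build quantitative orbit equivalences, and in [7] to prove the Addition Theorem for the algebraic entropy. That theorem has since been proved for all cancellative right amenable monoids [6], but the extent of the class of locally monotileable groups has remained unclear.

The class contains the residually finite amenable groups [4] and the virtually nilpotent groups [1]. It also contains the virtually hypercentral groups of length $<\omega^2$ and the groups $\mathbb Q\rtimes\mathbb Z$ [7]. Recently, Cecchi Bernales, Molina and Rivas [2] showed that it is stable under wreath products and under extensions with locally finite kernel. The nested counterpart of Weiss's theorem on solvable groups was left open.

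**Question 1.2** (See [7, Questions 1.17 and 1.19]). Is every countable solvable group locally monotileable? Is this true at least for $H\rtimes\mathbb Z$, with $H$ abelian?

We give a positive answer, with no bound on the derived length.

**Theorem 1.3.** *Every countable locally solvable group is locally monotileable.*

This follows from a result on groups with a normal series. A *normal series* of $G$ is a chain of normal subgroups, its *terms*, that contains $1$ and $G$ and is closed under unions and intersections. A *jump* is a pair $(A,B)$ of terms such that $B<A$ and no term lies strictly between them. The group $A/B$ is then a *factor*. The series is *scattered* if it has no subchain order-isomorphic to $\mathbb Q$. For instance, ascending and descending transfinite series are scattered.

**Definition 1.4.** A group is *tame* if it is residually finite, or if all its finitely generated subgroups are subgroup separable.

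Polycyclic-by-finite groups are subgroup separable by a theorem of Mal'cev (see [13]). Hence abelian, locally nilpotent and locally finite groups are tame.

**Theorem 1.5.** *Let $G$ be a countable amenable group having a normal series with tame factors. If $G$ is elementary amenable, or if the series is scattered, then every subgroup of $G$ is locally monotileable.*

Problem 1.13 of [7] asks whether local monotileability is stable under extensions. We solve it for all kernels covered by Theorem 1.5, provided that the series is preserved.

**Theorem 1.6** (Extension Theorem). *Let $N$ be a normal subgroup of a countable group $G$, with $G/N$ locally monotileable. Suppose that $N$ satisfies the hypotheses of Theorem 1.5 with respect to a normal series of $N$ whose terms are permuted by conjugation in $G$. Then $G$ is locally monotileable.*

In particular, $N$ can be any solvable group or any residually finite amenable group. Further consequences are collected in Section 4. They include all countable amenable linear groups and the countable hypercentral groups of every length.

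The Følner condition can be dropped from the problem. A countable group is *ccc* if it is the union of finite sets $F_0=\{1\},F_1,\dots$ such that each $F_{n+1}$ is a disjoint union of left translates of $F_n$, one of which is $F_n$ itself. The notion is due to Gao, Jackson and Seward [8], and this formulation is from [2]. In [8] the property is established for locally finite, residually finite and nilpotent groups, for free products, and for solvable groups with polycyclic commutator subgroup. Here no restriction on the series is needed.

**Theorem 1.7.** *Every countable group having a normal series with tame factors is ccc.*

The extension theorems of [1, 2, 7] use Weiss's product sets $E\sigma(S)$, where $E$ lies in the kernel and $\sigma(S)$ lifts a monotile of the quotient. For these sets to be nested, one set $E$ has to be tiled exactly by many conjugates of its predecessor. We instead allow a tile to meet different cosets of the kernel in different sets, each of which only approximates $E$. This leads to the *tiling systems* of Section 2, in which finitely many tiles are refined simultaneously. The rounding step in §2.2 goes back to the treatment of residually finite groups in [17, 4]. In Section 3 we attach a candidate tiling system to each normal series with tame factors and prove Theorems 1.5 and 1.6. Section 5 contains the proof of Theorem 1.7.

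We do not settle Weiss's question, nor the question from [1] of whether all countable amenable groups are locally monotileable. The following special case also remains open.

**Question 1.8.** Is every countable elementary amenable group locally monotileable?

By Theorem 1.5, every chief series of a counterexample would have a factor that is not tame.

### Notation and terminology

All groups are countable. We write $\mathcal P_{fin}(G)$ for the set of non-empty finite subsets of $G$. A set $E\in\mathcal P_{fin}(G)$ is *$(F,\varepsilon)$-invariant* if $|Ef\setminus E|\le\varepsilon|E|$ for every $f\in F$. In that case $|Ef\mathbin\triangle E|\le2\varepsilon|E|$. We always take $0<\varepsilon\le 1$.

A product $\Delta T$ is *direct* if the map $(\delta,t)\mapsto\delta t$ is injective on $\Delta\times T$. A *family* in $G$ is a non-empty finite subset $\mathbf T$ of $\mathcal P_{fin}(G)$. For a homomorphism $\pi$, we put $\pi(\mathbf T)=\{\pi(T):T\in\mathbf T\}$.

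## 2. Tiling systems

### 2.1. Tiling systems and local monotileability

**Definition 2.1.** Let $\mathbf T_1,\dots,\mathbf T_r$ be families in $G$. An *$(F,\varepsilon)$-refinement* of them is a tuple $(E;\Delta_1,\dots,\Delta_r)$ in $\mathcal P_{fin}(G)$ such that $E$ is $(F,\varepsilon)$-invariant and, for every $i$ and every $T\in\mathbf T_i$,
$$\Delta_iT\ \text{is direct}\qquad\text{and}\qquad|\Delta_iT\mathbin\triangle E|\le\varepsilon|E|.$$
Its *outcome* is the family $\{\Delta_iT:1\le i\le r,\ T\in\mathbf T_i\}$.

A set $\mathcal S$ of families is a *tiling system* of $G$ if it satisfies the following conditions.

- **(T1)** $\{\{1\}\}\in\mathcal S$. If $\mathbf T\in\mathcal S$, then every family consisting of right translates of members of $\mathbf T$ belongs to $\mathcal S$.
- **(T2)** For all $\mathbf T_1,\dots,\mathbf T_r\in\mathcal S$, $F\in\mathcal P_{fin}(G)$ and $\varepsilon>0$, there is an $(F,\varepsilon)$-refinement whose outcome belongs to $\mathcal S$.

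**Proposition 2.2.** *A group is locally monotileable if and only if it has a tiling system.*

*Proof.* Let $\mathcal S$ be a tiling system of $G$, and let $(G_n)$ be an increasing exhaustive sequence in $\mathcal P_{fin}(G)$. Put $F_0=\{1\}$. Suppose that $\{F_n\}\in\mathcal S$, and let $\varepsilon=1/(n+2)$. Take a $(G_n,\varepsilon)$-refinement $(E;\Delta)$ of $\{F_n\}$ with outcome in $\mathcal S$, and put $F_{n+1}=\Delta F_n$. Then $F_n$ is a monotile of $F_{n+1}$. For $g\in G_n$,
$$|F_{n+1}g\setminus F_{n+1}|\le|F_{n+1}\mathbin\triangle E|+|Eg\setminus E|\le2\varepsilon|E|\le\frac{2\varepsilon}{1-\varepsilon}|F_{n+1}|.$$
So $(F_n)$ is a right Følner sequence.

Conversely, let $(F_n)$ be as in Definition 1.1. Let $\mathcal S$ consist of the families made of right translates of a single $F_n$. Suppose that $\mathbf T_i$ is made of right translates of $F_{n_i}$. For $m$ large, write $E=F_m$ as a direct product $\Delta_iF_{n_i}$ for each $i$. Then $\Delta_iF_{n_i}g=F_mg$, so (T2) follows from the Følner condition. ∎

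Thus the additional information needed for an extension is a tiling system that is invariant under automorphisms.

### 2.2. Lifting along quotient maps

The next lemma is essentially due to Weiss [17], who used quasi-tilings. Our proof uses random orderings, a familiar device from correlated sampling (compare [11]).

**Lemma 2.3.** *Let $G$ be amenable, $F\in\mathcal P_{fin}(G)$ and $\varepsilon>0$. There is a finite set $L\supseteq F$ with the following property. Let $H$ be a subgroup containing $L$, and let $\pi:H\to Q$ be a surjective homomorphism that is injective on $L$. Then every $(\pi(F),\varepsilon/2)$-invariant set $\bar E\subseteq Q$ is the bijective image of an $(F,\varepsilon)$-invariant set $E\subseteq H$.*

*Proof.* Let $\theta=\varepsilon/(4|F|)$. Choose an $(F^{-1},\theta)$-invariant set $\Phi$, and put $L=F\cup\Phi\cup\Phi F^{-1}$. Fix a section $\sigma$ of $\pi$, and order the finite set $\bar E\pi(\Phi)^{-1}$ uniformly at random.

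For $x\in\bar E$, let $c(x)$ be the least element of $x\pi(\Phi)^{-1}$. There is a unique $\varphi\in\Phi$ with $c(x)=x\pi(\varphi)^{-1}$. Put $\lambda(x)=\sigma(c(x))\varphi$, so that $\pi(\lambda(x))=x$.

Suppose that $f\in F$ and that both $x$ and $y=x\pi(f)$ lie in $\bar E$. Then $y\pi(\Phi)^{-1}=x\pi(\Phi f^{-1})^{-1}$. Consider the least element of $x\pi(\Phi\cup\Phi f^{-1})^{-1}$. With probability
$$\frac{|\Phi\cap\Phi f^{-1}|}{|\Phi\cup\Phi f^{-1}|}\ge1-2\theta,$$
it equals $x\pi(\varphi)^{-1}$ for some $\varphi\in\Phi\cap\Phi f^{-1}$. In that event $c(x)=c(y)=y\pi(\varphi f)^{-1}$ and $\varphi f\in\Phi$, so $\lambda(y)=\lambda(x)f$.

Hence, for some ordering, the equality $\lambda(x\pi(f))=\lambda(x)f$ fails for at most $2\theta|F||\bar E|=\varepsilon|\bar E|/2$ of these pairs $(x,f)$. The set $E=\lambda(\bar E)$ is then $(F,\varepsilon)$-invariant. ∎

**Lemma 2.4.** *Let $G$ be amenable, let $\mathbf T_1,\dots,\mathbf T_r$ be families in $G$, and let $F\in\mathcal P_{fin}(G)$ and $\varepsilon>0$. There are $\eta>0$ and a finite set $L$, containing all members of the $\mathbf T_i$, with the following property.*

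*Let $H$ be a subgroup containing $L$, and let $\pi:H\to Q$ be a surjective homomorphism that is injective on $L$. For every $(\pi(L),\eta)$-refinement $(\bar E;\bar\Delta_1,\dots,\bar\Delta_r)$ of the $\pi(\mathbf T_i)$, there is an $(F,\varepsilon)$-refinement $(E;\Delta_1,\dots,\Delta_r)$ of the $\mathbf T_i$ in $H$ such that $\pi$ maps $\Delta_iT$ bijectively onto $\bar\Delta_i\pi(T)$ for all $i$ and $T\in\mathbf T_i$.*

*Proof.* Let $U$ be the union of all members of the $\mathbf T_i$. Put $\eta=\varepsilon/(7|U|)$ and $F'=F\cup U\cup U^{-1}U$. Let $L$ be given by Lemma 2.3 for $(F',2\eta)$. Then $\bar E$ lifts to an $(F',2\eta)$-invariant set $E$.

Fix $i$, a member $T_0\in\mathbf T_i$ and $t_0\in T_0$. Lift each $\kappa\in\bar\Delta_i$ to some $\delta\in H$, in such a way that $\delta t_0\in E$ whenever $\kappa\pi(t_0)\in\bar E$. Let $\Delta_i$ be the set of these lifts.

Let $T\in\mathbf T_i$. Since $\pi$ is injective on $T$ and $\bar\Delta_i\pi(T)$ is direct, the product $\Delta_iT$ is direct and maps bijectively onto $\bar\Delta_i\pi(T)$.

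At most $\eta|E|$ elements $\delta\in\Delta_i$ satisfy $\delta t_0\notin E$. For each $t\in T$, at most $2\eta|E|$ further elements satisfy $\delta t=(\delta t_0)(t_0^{-1}t)\notin E$. Thus $|\Delta_iT\setminus E|\le3\eta|U||E|$. Since $|\Delta_iT|\ge(1-\eta)|E|$, we obtain
$$|\Delta_iT\mathbin\triangle E|\le6\eta|U||E|+\eta|E|\le\varepsilon|E|.\qquad∎$$

### 2.3. Periodic families

**Definition 2.5.** A *period structure* on a group $V$ is a non-empty set $\mathcal R$ of pairs $(M,\Lambda)$, where $M\le V$ and $\Lambda$ is a normal subgroup of finite index in $M$, such that:

- **(P1)** if $(M,\Lambda)\in\mathcal R$ and $M'\le M$, then $(M',M'\cap\Lambda)\in\mathcal R$;
- **(P2)** for all $(M_1,\Lambda_1),\dots,(M_r,\Lambda_r)\in\mathcal R$ and $L\in\mathcal P_{fin}(V)$, there is $(M,\Lambda)\in\mathcal R$ such that $M$ contains $L$ and all $M_i$, $\Lambda\cap M_i\le\Lambda_i$ for all $i$, and $M\to M/\Lambda$ is injective on $L$.

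A family is *periodic* if, for a single pair $(M,\Lambda)\in\mathcal R$, all its members are right translates of transversals of $\Lambda$ in $M$.

If $W\le V$, the pairs of $\mathcal R$ with $M\le W$ form a period structure on $W$, called the *restriction* of $\mathcal R$.

A tame group $V$ has a *canonical* period structure. It consists of the pairs $(M,M\cap\Lambda_0)$, where $M\le M_0$ and $\Lambda_0$ is a normal subgroup of finite index in $M_0$. Here $M_0=V$ if $V$ is residually finite, and otherwise $M_0$ ranges over the finitely generated subgroups of $V$.

In the first case (P2) is immediate. In the second, let $M$ be generated by $L$ and the finitely many groups $M_0$ involved. Each $\Lambda_0$ is finitely generated, and hence separable in $M$. So $\Lambda\cap M_0\le\Lambda_0$ for every sufficiently small normal subgroup $\Lambda$ of finite index in $M$. As $M$ is residually finite, (P2) follows. Isomorphisms of tame groups preserve the canonical period structures.

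**Lemma 2.6.** *Let $\mathbf T_1,\dots,\mathbf T_r$ be periodic families, and let $L$ be a finite set containing all their members. There is $(M,\Lambda)\in\mathcal R$ such that $L\subseteq M$ and $\pi:M\to Q=M/\Lambda$ is injective on $L$. Moreover, there are sets $\bar\Delta_i\subseteq Q$ such that $\bar\Delta_i\pi(T)$ is direct and equal to $Q$ for every $T\in\mathbf T_i$.*

*Proof.* Let $(M_i,\Lambda_i)$ witness the periodicity of $\mathbf T_i$, and take $(M,\Lambda)$ from (P2). Since $\Lambda\cap M_i\le\Lambda_i$, the map $\pi$ sends each transversal $U$ of $\Lambda_i$ in $M_i$ bijectively to a transversal of $\pi(\Lambda_i)$ in $\pi(M_i)$.

Let $R_i$ be a set of representatives of the left cosets of $\pi(M_i)$ in $Q$, and put $\bar\Delta_i=R_i\pi(\Lambda_i)$. Then $\bar\Delta_i\pi(U)$ is direct and equal to $Q$. Every $T\in\mathbf T_i$ has the form $Ux$ with $x\in M$, so the same holds for $T$. ∎

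**Proposition 2.7.** *If $V$ is amenable, the periodic families form a tiling system of $V$.*

*Proof.* Condition (T1) is clear. For (T2), take $L$ and $\eta$ from Lemma 2.4 and apply Lemma 2.6. The tuple $(Q;\bar\Delta_1,\dots,\bar\Delta_r)$ is a $(\pi(L),\eta)$-refinement of the $\pi(\mathbf T_i)$. The outcome of its lift consists of transversals of $\Lambda$ in $M$, so it is periodic. ∎

### 2.4. Extensions of tiling systems

Let $N$ be a normal subgroup of $G$, and let $\pi:G\to Q=G/N$ be the projection. For $T\subseteq G$ and $g\in T$, the *slice* of $T$ at $g$ is $T_g=Tg^{-1}\cap N$. For a family $\mathbf T$, put
$$\operatorname{sl}_N(\mathbf T)=\{T_g:T\in\mathbf T,\ g\in T\}.$$

**Proposition 2.8.** *Let $\mathcal S_Q$ be a tiling system of $Q$, and let $\mathcal S_N$ be a tiling system of $N$ that is invariant under conjugation by $G$. Then*
$$\mathcal S=\{\mathbf T:\pi(\mathbf T)\in\mathcal S_Q,\ \operatorname{sl}_N(\mathbf T)\in\mathcal S_N\}$$
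*is a tiling system of $G$.*

*Proof.* Right translation does not change the slices of a set, so (T1) holds. For (T2), let $\mathbf T_1,\dots,\mathbf T_r\in\mathcal S$, $F$ and $\varepsilon$ be given. We may assume that $F$ contains all members of the $\mathbf T_i$. Put $\eta=\varepsilon/7$.

Choose a $(\pi(F),\eta)$-refinement $(\bar E;\bar\Delta_1,\dots,\bar\Delta_r)$ of the $\pi(\mathbf T_i)$ with outcome in $\mathcal S_Q$. Fix a section $\sigma$ of $\pi$, and put
$$c(q,g)=\sigma(q)g\,\sigma(q\pi(g))^{-1}\in N.$$
Let $F_N$ be the set of all $c(q,g)$ with $q\in\bar E\cup\bigcup_i\bar\Delta_i$ and $g\in F$. For $\kappa\in\bar\Delta_i$, the family
$$\mathbf U_{i,\kappa}=\{\sigma(\kappa)X\sigma(\kappa)^{-1}:X\in\operatorname{sl}_N(\mathbf T_i)\}\tag{2.1}$$
belongs to $\mathcal S_N$. Choose an $(F_N,\eta)$-refinement $(E_N;(\Delta_{i,\kappa})_{i,\kappa})$ of all these families, with outcome in $\mathcal S_N$. Define
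$$E=E_N\sigma(\bar E),\qquad\Delta_i=\bigcup_{\kappa\in\bar\Delta_i}\Delta_{i,\kappa}\sigma(\kappa).\tag{2.2}$$

For $g\in F$ and $q\in\bar E$ we have $E_N\sigma(q)g=E_Nc(q,g)\sigma(q\pi(g))$. Hence $E$ is $(F,2\eta)$-invariant.

Now let $T\in\mathbf T_i$. Choose $R\subseteq T$ mapping bijectively onto $\pi(T)$, so that $T=\bigsqcup_{g\in R}T_gg$. For $\kappa\in\bar\Delta_i$ and $g\in R$,
$$\Delta_{i,\kappa}\sigma(\kappa)T_gg=X_{\kappa,g}\,\sigma(\kappa\pi(g)),\quad\text{where}\quad X_{\kappa,g}=\Delta_{i,\kappa}\bigl(\sigma(\kappa)T_g\sigma(\kappa)^{-1}\bigr)c(\kappa,g).\tag{2.3}$$
Since $\bar\Delta_i\pi(T)$ is direct, distinct pairs $(\kappa,g)$ give subsets of distinct cosets of $N$. Each product in (2.3) is direct, and therefore $\Delta_iT$ is direct.

The image of $\Delta_iT$ in $Q$ is $\bar\Delta_i\pi(T)$. Its slices are right translates of members of the outcome chosen in $N$. So the family of all the sets $\Delta_iT$ belongs to $\mathcal S$.

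Finally, $|X_{\kappa,g}\mathbin\triangle E_N|\le3\eta|E_N|$. Summing over the cosets of $N$ gives
$$|\Delta_iT\mathbin\triangle E|\le3\eta|E_N|\,|\bar\Delta_i\pi(T)|+|E_N|\,|\bar\Delta_i\pi(T)\mathbin\triangle\bar E|\le\bigl(3\eta(1+\eta)+\eta\bigr)|E|\le\varepsilon|E|.\qquad∎$$

Propositions 2.2, 2.7 and 2.8 already answer Question 1.2, by induction on the derived length. To deal with infinite series, we need a single tiling system that accounts for all the factors at once.

## 3. Groups with a normal series

### 3.1. Boxes

A *filtered group* is a group $G$ together with a normal series and, on each factor, a period structure invariant under conjugation by $G$. A normal series with tame factors makes $G$ a filtered group, by means of the canonical period structures.

Every $g\ne1$ lies in $A\setminus B$ for a unique jump $(A,B)$. A subgroup $H$ of $G$ is a filtered group with terms $H\cap N$. Its factors are the non-trivial groups among the $(H\cap A)/(H\cap B)\le A/B$, and we give them the restricted period structures. The quotient of $G$ by a term is a filtered group in the obvious way. In particular, so is $N/N'$ for all terms $N'\le N$.

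**Definition 3.1.** A family $\mathbf T$ in a filtered group is a *box* if, for every jump $(A,B)$, the family
$$\mathbf T_{A/B}=\{(Tg^{-1}\cap A)B/B:T\in\mathbf T,\ g\in T\}$$
is periodic in $A/B$. A filtered group is *boxable* if its boxes form a tiling system.

**Lemma 3.2.** *Let $G$ be a filtered group.*

*(a) The boxes satisfy (T1) and are invariant under conjugation.*

*(b) A family in a subgroup $H$ is a box of $H$ if and only if it is a box of $G$.*

*(c) Let $N$ be a term and $\pi:G\to G/N$ the projection. A family $\mathbf T$ is a box if and only if $\pi(\mathbf T)$ and $\operatorname{sl}_N(\mathbf T)$ are boxes. In particular, if $\pi$ is injective on each member of $\mathbf T$ and $\pi(\mathbf T)$ is a box, then $\mathbf T$ is a box.*

*(d) If the series has a single jump, the boxes are the periodic families.*

*Proof.* Items (a) and (d) follow directly from the definitions.

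(b) The members of $\mathbf T_{A/B}$ contain the identity and lie in $W=(H\cap A)B/B$. If this family is periodic with respect to $(M,\Lambda)$, its members are therefore transversals of $\Lambda$ in $M$ contained in $W$. They are then transversals of $\Lambda\cap W$ in $M\cap W$, and (P1) applies. The converse is clear.

(c) If $N\le B$, then $\mathbf T_{A/B}=\pi(\mathbf T)_{A/B}$. If $A\le N$, then $\mathbf T_{A/B}=\operatorname{sl}_N(\mathbf T)_{A/B}$, because $T_g(hg^{-1})^{-1}=T_h$ for $h\in T\cap Ng$. Every jump is of one of these two kinds. The last assertion is the case in which all slices equal $\{1\}$. ∎

### 3.2. Stability properties

**Lemma 3.3.** *An amenable filtered group $G$ is boxable in each of the following cases:*

*(a) its series has at most one jump;*

*(b) $N$ and $G/N$ are boxable for some term $N$;*

*(c) every finite subset of $G$ lies in a boxable subgroup;*

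*(d) the terms $N$ for which $G/N$ is boxable have trivial intersection.*

*Proof.* (a) Apply Proposition 2.7 and Lemma 3.2(d).

(b) By Lemma 3.2(a) and (b), the boxes of $N$ are invariant under conjugation by $G$. By Lemma 3.2(c), the tiling system given by Proposition 2.8 is exactly the set of boxes of $G$.

(c) An instance of (T2) involves only finitely many elements of $G$. So the claim follows from Lemma 3.2(b).

(d) Given boxes $\mathbf T_i$, a finite set $F$ and $\varepsilon>0$, take $L$ and $\eta$ from Lemma 2.4. Since the terms form a chain, there is a term $N$ such that $G/N$ is boxable and $\pi:G\to G/N$ is injective on $L$. The boxes $\pi(\mathbf T_i)$ have a $(\pi(L),\eta)$-refinement whose outcome is a box. Lift it by Lemma 2.4. The outcome of the lift is a box by Lemma 3.2(c). ∎

**Proposition 3.4.** *An amenable filtered group with a scattered series is boxable.*

*Proof.* Call two terms equivalent if $N_1/N_2$ is boxable for all terms $N_2\le N_1$ in the closed interval between them. By Lemma 3.3(b), this is an equivalence relation whose classes are intervals. By Lemma 3.3(c) and (d), each class contains its union and its intersection.

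Two distinct classes cannot be adjacent. Otherwise, the least term of the upper class and the greatest term of the lower one would form a jump, and they would be equivalent by Lemma 3.3(a).

So, if there were more than one class, the classes would be densely ordered and the series would contain a copy of $\mathbb Q$. Hence $1$ and $G$ are equivalent. ∎

For elementary amenable groups the order type of the series is irrelevant. We use the following description of this class. Let $\mathfrak X_0$ be the class of trivial groups, and let $\mathfrak X_\lambda=\bigcup_{\alpha<\lambda}\mathfrak X_\alpha$ for limit ordinals $\lambda$. Let $\mathfrak X_{\alpha+1}$ consist of the groups $G$ having a normal subgroup $K$ such that:

- every finite subset of $K$ lies in a subgroup belonging to $\mathfrak X_\alpha$;
- $G/K$ is finitely generated and virtually abelian.

By [12, Lemma 3.1], the union of the classes $\mathfrak X_\alpha$ is the class of elementary amenable groups. A straightforward induction shows that each $\mathfrak X_\alpha$ is closed under subgroups and quotients.

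**Theorem 3.5.** *Every elementary amenable filtered group is boxable.*

*Proof.* We prove by induction on $\alpha$ that every filtered group whose underlying group lies in $\mathfrak X_\alpha$ is boxable. Only the successor step needs an argument. Let $G\in\mathfrak X_{\alpha+1}$, and let $K$ be as above. We do not assume that $K$ is a term of the series.

Let $N$ be the intersection of all terms with boxable quotient. By Lemma 3.3(d), $G/N$ is boxable. Suppose that $N\ne1$. We claim that $N/N'$ is boxable for some term $N'<N$.

If $N$ is the upper term of a jump, the claim follows from Lemma 3.3(a). Otherwise $N$ is the union of the smaller terms. Since $G/K$ satisfies the ascending chain condition on subgroups, $NK=N'K$ for some term $N'<N$. Then $N=(N\cap K)N'$, and so
$$N/N'\cong(N\cap K)/(N'\cap K).$$
Hence every finite subset of $N/N'$ lies in a subgroup belonging to $\mathfrak X_\alpha$. These subgroups are boxable by the inductive hypothesis, and the claim follows from Lemma 3.3(c).

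Now Lemma 3.3(b) shows that $G/N'$ is boxable, which contradicts the choice of $N$. Therefore $N=1$. ∎

### 3.3. Proofs of the main results

**Proof of Theorem 1.5.** Give the factors their canonical period structures. A subgroup $H$ of $G$ is then an amenable filtered group. Either $H$ is elementary amenable, or its series is scattered. By Theorem 3.5 or Proposition 3.4, $H$ is boxable. So it is locally monotileable by Proposition 2.2. ∎

**Proof of Theorem 1.3.** By Zorn's Lemma, the group has a maximal chain of normal subgroups. Such a chain is a normal series, and its factors are chief factors. By a theorem of Mal'cev, the chief factors of a locally solvable group are abelian [15, 12.5.1]. Since locally solvable groups are elementary amenable, Theorem 1.5 applies. ∎

**Proof of Theorem 1.6.** As in the proof of Theorem 1.5, the boxes of $N$ form a tiling system. Conjugation by an element of $G$ permutes the jumps of $N$ and induces isomorphisms between the corresponding factors. These isomorphisms preserve the canonical period structures, so the boxes of $N$ are invariant under conjugation by $G$.

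By Proposition 2.2, $G/N$ has a tiling system. Propositions 2.8 and 2.2 now show that $G$ is locally monotileable. ∎

## 4. Applications of the Extension Theorem

Recall that a group is *radical* if it has an ascending normal series with locally nilpotent factors. Solvable, hyperabelian and hypercentral groups are radical. A group is *hypoabelian* if its transfinite derived series reaches the trivial subgroup, as happens for residually solvable groups.

**Corollary 4.1.** *Let $N$ be a normal subgroup of a countable group $G$, with $G/N$ locally monotileable. Then $G$ is locally monotileable if $N$ is:*

*(a) radical, in particular solvable;*

*(b) amenable and hypoabelian;*

*(c) amenable and tame, in particular amenable and residually finite.*

*Proof.* In each case $N$ is amenable and has a scattered series of characteristic subgroups with tame factors. Take the upper Hirsch–Plotkin series in (a), the transfinite derived series in (b), and $\{1,N\}$ in (c). Then apply Theorem 1.6. ∎

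This answers items (a) and (b) of [7, Question 1.19], and item (c) for the kernels listed above. The case of a locally finite kernel was proved in [2].

**Corollary 4.2.** *The following countable groups, and all their subgroups, are locally monotileable:*

*(a) virtually solvable groups, and virtually hypercentral groups of any length;*

*(b) amenable linear groups over any field;*

*(c) elementary amenable groups of finite Hirsch length;*

*(d) amenable residually solvable groups;*

*(e) amenable groups having a finite normal series with residually finite factors.*

*Proof.* Each of these groups has a scattered normal series with tame factors, so Theorem 1.5 applies. For (b), an amenable linear group has a solvable normal subgroup with locally finite quotient [16]. For (c), the group has a locally finite normal subgroup with virtually solvable quotient [10]. The other cases are immediate. ∎

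The next example uses the fact that, in Theorem 1.6, the terms need not be normal in $G$.

**Example 4.3.** Let $C_i\cong\mathbb Z$ for $i\in\mathbb Z$, and let $W$ be the direct limit of the restricted wreath products
$$(\cdots(C_{-n}\wr C_{-n+1})\wr\cdots)\wr C_n.$$
Let $G=W\rtimes\mathbb Z$, where $\mathbb Z$ shifts the indices. This finitely generated non-solvable group was considered by Brin [9].

Let $W_j$ be the normal closure in $W$ of the subgroups $C_i$ with $i\le j$. The groups $W_j$, together with $1$ and $W$, form a normal series of $W$ with abelian factors, and the shift permutes its terms. Hence $G$ is locally monotileable.

## 5. Groups that need not be amenable

Let $\mathbf T_1,\dots,\mathbf T_r$ be families in $G$, and let $F\in\mathcal P_{fin}(G)$. An *$F$-cover* of these families is a tuple $(\Delta_1,\dots,\Delta_r)$ in $\mathcal P_{fin}(G)$ such that $\Delta_iT$ is direct and contains $F$, for every $i$ and $T\in\mathbf T_i$. Its outcome is defined as in Definition 2.1.

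**Proposition 5.1.** *In a filtered group $G$, any boxes $\mathbf T_1,\dots,\mathbf T_r$ have an $F$-cover whose outcome is a box.*

*Proof.* Let $U$ be the union of all members of the $\mathbf T_i$, and put $L=U\cup F\cup FU^{-1}$.

We first show that covers can be lifted. Let $\pi$ be a surjective homomorphism, defined on a subgroup containing $L$ and injective on $L$. Let $(\bar\Delta_i)$ be a $\pi(F)$-cover of the $\pi(\mathbf T_i)$. Lift each $\kappa\in\bar\Delta_i$ to an element of $FU^{-1}$ if possible, and arbitrarily otherwise. If $\pi(f)=\kappa\pi(t)$ with $f\in F$ and $t\in U$, then the lift of $\kappa$ is $ft^{-1}$. So we obtain an $F$-cover $(\Delta_i)$, and $\pi$ maps each $\Delta_iT$ bijectively onto $\bar\Delta_i\pi(T)$. Together with Lemma 2.6, this proves the proposition when the series has a single jump.

In general, let $\Omega$ be the set of terms $N$ such that the images of the $\mathbf T_i$ in $G/N$ have a cover of the image of $F$ whose outcome is a box. Clearly $G\in\Omega$. Put $N=\bigcap\Omega$. The lifting argument applied in $G/N$, together with Lemma 3.2(c), gives $N\in\Omega$.

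Suppose that $N\ne1$. Let $(\bar\Delta_i)$ be such a cover in $G/N$, let $\sigma$ be a section of $\pi:G\to G/N$, and define the boxes $\mathbf U_{i,\kappa}$ of $N$ by (2.1). Choose a finite set $F_N\subseteq N$ containing a non-trivial element, as well as all the elements of $N$ of the form
$$fg^{-1}\sigma(\kappa)^{-1},\qquad f\in F,\quad g\in U,\quad\kappa\in\textstyle\bigcup_i\bar\Delta_i.$$
The least term containing $F_N$ and all members of the $\mathbf U_{i,\kappa}$ is the upper term of a jump $(A,B)$, with $A\le N$.

From now on we work in $G/B$. By the case of a single jump, the images of the $\mathbf U_{i,\kappa}$ in $A/B$ have a cover $(\Delta_{i,\kappa})$ of the image of $F_N$ whose outcome is a box. Define $\Delta_i$ by (2.2). By (2.3) and Lemma 3.2, the products $\Delta_iT$ are direct and form a box of $G/B$.

Given $f\in F$ and $T\in\mathbf T_i$, write $\pi(f)=\kappa\pi(g)$ with $\kappa\in\bar\Delta_i$ and $g\in T$. Then $fg^{-1}\sigma(\kappa)^{-1}\in F_N$. So, modulo $B$,
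$$f\in\Delta_{i,\kappa}\sigma(\kappa)T_gg\subseteq\Delta_iT.$$
Thus $B\in\Omega$, which contradicts $B<N$. Therefore $N=1$, as required. ∎

**Proof of Theorem 1.7.** Regard $G$ as a filtered group, and let $(G_n)$ be an increasing exhaustive sequence of finite sets containing $1$. Put $F_0=\{1\}$.

Suppose that $\{F_n\}$ is a box and $1\in F_n$. By Proposition 5.1, there is a direct product $\Delta F_n$ that contains $F_n^{-1}G_n$ and such that $\{\Delta F_n\}$ is a box. Since $1\in\Delta F_n$, we have $t^{-1}\in\Delta$ for some $t\in F_n$.

Put $F_{n+1}=t\Delta F_n$. This set contains $G_n$, and it is a disjoint union of left translates of $F_n$, one of which is $F_n$. By Lemma 3.2(a), $\{F_{n+1}\}$ is a box, so the construction continues. ∎

In particular, all countable hypoabelian groups and all countable locally free groups are ccc.
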